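\documentclass{amsart}

\numberwithin{equation}{section}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cF{{\mathcal F}}
\newcommand\cK{{\mathcal K}}
\newcommand\cL{{\mathcal L}}
\newcommand\bB{{\mathbb B}}
\newcommand\bC{{\mathbb C}}
\newcommand\bE{{\mathbb E}}
\newcommand\bR{{\mathbb R}}
\newcommand\bbe{{\mathbf e}}
\newcommand\ve{\varepsilon}
\newcommand\vf{\varphi}
\newcommand{\tri}{{|\:\!\!|\:\!\!|}}
\newcommand{\hS}{\hat{S}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[A Short Proof of the Sequential Central Limit Theorem]{A Short Proof of the Central Limit Theorem for Sequential Dynamical Systems}
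\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the Central Limit Theorem with error bounds that Demers and Liverani obtained for sequential dynamical systems. One induction writes the characteristic function exactly as a product of $n$ factors close to one. Neither complex cones nor a Perron--Frobenius theorem for twisted operators is needed. The argument dispenses with two hypotheses of the original theorems and removes the logarithms from their conclusions. We then recover the applications to expanding maps and to dispersing billiards.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the speed at which the Birkhoff sums of a sequential dynamical system, centered and divided by their standard deviation $\sigma_n$, approach the normal law. Demers and Liverani \cite{DL25} studied this question for transfer operators that contract a sequence of real cones, a framework that admits unbounded observables and dispersing billiards; see also their survey \cite{DL26}. They proved two estimates on the characteristic function. The first assumes in addition that products of twisted transfer operators are uniformly bounded. The second assumes that these products have a Perron--Frobenius decomposition, and leads to an error $n\sigma_n^{-3}(\ln\sigma_n)^2$ for the distribution function. Both proofs derive a differential equation for the characteristic function from expansions on time windows of length comparable to $\ln\sigma_n$. In the examples, the decomposition comes from the complex cones of Rugh and Dubois \cite{Ru10,Du09}.

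We prove both estimates at once, without either additional assumption, and obtain the error $n\sigma_n^{-3}$. Starting from the constant function $1$ at time $n$, we repeatedly pull back by the dynamics, multiply by $e^{itg_k}$, where $g_k$ is the observable, and divide by the mean $a_k(t)$. The characteristic function is then exactly $a_0(t)\cdots a_{n-1}(t)$. Each step differs from the plain pullback by a small term of mean zero, which the untwisted dynamics forgets exponentially fast. Hence every $a_k$ stays close to $1$. We measure closeness in a submultiplicative norm that controls three derivatives in $t$, so the same estimate bounds the third derivative of $\sum_k\log a_k$ by a multiple of $n$. The theorem follows from Taylor's formula.

Several ingredients have a history. Factoring a characteristic function into successive ratios, estimated inductively, is the method of Heinrich \cite{He82} for $m$-dependent variables. Dragi\v{c}evi\'c, Froyland, Gonz\'alez-Tokman and Vaienti \cite{DFGV18} divide a twisted operator by its integral and apply the implicit function theorem to construct the leading eigendata of a random cocycle. The closest work is that of Dolgopyat and Hafouta \cite{DH24}. They already replace the complex cones of \cite{H20} by a perturbation argument in the style of \cite{HH01}, which gives a sequential complex Perron--Frobenius theorem. What we add is that such a theorem can be skipped. With a finite, exact recursion there are no eigenvectors or eigenfunctionals to construct and no remainder to estimate. Moreover, our choice of norm makes it unnecessary to differentiate the recursion, or to know that the twisted operators are differentiable in operator norm.

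Section~\ref{sec:setting} states the results and compares them with \cite{DL25}. The main argument is in Section~\ref{sec:proof}, and Section~\ref{sec:cones} derives its hypotheses from the cone conditions. Up to that point we quote only Esseen's smoothing inequality and two classical formulas for divided differences. Sections~\ref{sec:expanding} and~\ref{sec:billiard} treat the examples. For billiards we rely, as does \cite{DL25}, on the sequential mixing established in \cite{DL22}. In place of the estimates on stable curves carried out in \cite[Section~7]{DL25}, we use the Banach spaces of \cite{DZ11,DZ13} and a compactness argument. We do not discuss criteria for the growth of the variance.

\section{Setting and Main Results}\label{sec:setting}

Throughout, $(M_k,\mu_k)$, $k\ge0$, are probability spaces and $f_k:M_k\to M_{k+1}$ are measurable maps with $(f_k)_*\mu_k\ll\mu_{k+1}$. We write $f_{k,j}=f_{k-1}\circ\cdots\circ f_j$, with $f_{j,j}$ the identity. The observables $g_k:M_k\to\bR$ are measurable, $\rho$ is a probability density on $M_0$, and $\bE$ is the expectation for $\rho\,d\mu_0$. Put
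\[
S_n=\sum_{k=0}^{n-1}g_k\circ f_{k,0},\qquad \hS_n=S_n-\bE(S_n),\qquad \sigma_n^2=\bE(\hS_n^2).
\]
We consider only those $n$ with $\sigma_n>0$. Let $F_n$ be the distribution function of $\hS_n/\sigma_n$ and $\Phi$ that of the standard normal law. We begin with the two examples.

\subsection{A Preview: Expanding Maps}
Let $M_k=M$ be a compact connected Riemannian manifold and $\mu_k$ its normalized volume.

\begin{thm}\label{thm:expanding}
Let $f_k\in C^2(M,M)$ satisfy $\sup_k\|(Df_k)^{-1}\|_\infty<1$ and $\sup_k\|D^2f_k\|_\infty<\infty$. If $\rho\in C^1$ and $\sup_k|g_k|_{C^1}<\infty$, then $\|F_n-\Phi\|_\infty\le\bar Cn\sigma_n^{-3}$, with $\bar C$ independent of $n$.
\end{thm}

\subsection{A Preview: Dispersing Billiards}
Consider tables on the two-torus with a fixed number of disjoint convex scatterers of prescribed perimeters. Let $\cF=\cF(\tau_*,\cK_*,E_*)$ be the set of collision maps of those tables whose free flights lie in $[\tau_*,\tau_*^{-1}]$, whose curvatures lie in $[\cK_*,\cK_*^{-1}]$, and whose boundaries have $C^3$ norm at most $E_*$. These maps share a phase space $M$ and an invariant probability $\mu$, proportional to $\cos\vf\,dr\,d\vf$. We take $(M_k,\mu_k)=(M,\mu)$.

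Let $N_\cF$ and $\kappa$ be the constants of \cite[Theorem~2.3]{DL22}. As in \cite[Definition~2.4]{DL22}, a sequence in $\cF$ is \emph{admissible} if it splits into consecutive blocks of length at least $N_\cF$, such that the tables in each block are $\kappa$-close to a single table of the family. Closeness refers to the $C^2$ distance between boundaries defined in \cite[Section~2.1]{DL22}.

\begin{thm}\label{thm:billiard}
Let $(f_k)\subset\cF$ be admissible and $\alpha\in(0,1)$. If $\rho\in C^\alpha$ and $\sup_k|g_k|_{C^\alpha}<\infty$, then $\|F_n-\Phi\|_\infty\le\bar Cn\sigma_n^{-3}$, with $\bar C$ independent of $n$.
\end{thm}

Here $n$ counts single collisions. The sums in \cite[Theorem~2.2]{DL25} are those for which $n$ is a multiple of $N_\cF$.

\subsection{Abstract Framework and Limit Theorems}
The transfer operator $\cL_k:L^1(\mu_k)\to L^1(\mu_{k+1})$ is defined by
\[
\int\psi\,\cL_kh\,d\mu_{k+1}=\int\psi\circ f_k\cdot h\,d\mu_k,\qquad\psi\in L^\infty(\mu_{k+1}).
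\]
Let $\cL_{k,j}=\cL_{k-1}\cdots\cL_j$, with $\cL_{j,j}$ the identity, and $\rho_k=\cL_{k,0}\rho$. From now on we omit the measures from integrals.

The framework of \cite{DL25} consists of convex cones $C_k\subset L^1(\mu_k)$ of real functions. Write $u\preceq v$ if $v-u\in C_k\cup\{0\}$. The Hilbert distance between $u,v\in C_k$ is the infimum of $\ln(b/a)$ over $a,b>0$ with $av\preceq u\preceq bv$. The conditions on the cones are as follows.
\begin{enumerate}
\item[\bf(C-1)] Every element of $C_k$ has positive integral.
\item[\bf(C-2)] $\cL_kC_k$ is a subset of $C_{k+1}$ of Hilbert diameter at most $\Delta$, with $\Delta<\infty$ independent of $k$.
\item[\bf(C-3)] There is $\bbe_k\in C_k$, with $\int\bbe_k=1$, such that $\|h\|_k:=\inf\{s>0:s\bbe_k\pm h\in C_k\}$ is finite on $V_k=\operatorname{span}C_k$.
\item[\bf(C-4)] There is $C_*\ge1$ such that $\|\cL_{k,j}h\|_k\le C_*\|h\|_j$ for all $j\le k$ and $h\in V_j$.
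\end{enumerate}
Let $\bB_k$ be the complexification of the completion of $V_k$. Of its norm we need only that $\|x+iy\|_k$ lies between $\max\{\|x\|_k,\|y\|_k\}$ and $\|x\|_k+\|y\|_k$. One assumes that $\rho\in\bB_0$ and that the observables satisfy the following condition, for some $\lambda_0,K_0>0$.
\begin{enumerate}
\item[\bf(O-1)] For $|t|\le\lambda_0$ and $0\le r\le j_0$, the map $h\mapsto\cL_k(g_k^re^{itg_k}h)$ extends to a bounded operator from $\bB_k$ to $\bB_{k+1}$, of norm at most $K_0^r$ when $r\ge1$.\footnote{In \cite{DL25} one has $t=\lambda/\sigma_n$ and the observable in the exponent is centered, which changes the operator by a scalar of modulus one. As there, it is understood that successive application of these operators to $\rho$ produces integrable functions, which are identified with the corresponding elements of $\bB_k$.}
\end{enumerate}
The value used in \cite{DL25} is $j_0=4$; for us $j_0=3$ is enough.

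Our proof uses three consequences of these conditions. They concern complex normed spaces $(X_k,\|\cdot\|_k)$, not necessarily complete, with $X_k\subset L^1(\mu_k)$, $\rho\in X_0$ and $\cL_kX_k\subset X_{k+1}$. Call $\psi\in L^\infty(\mu_k)$ a \emph{test function} on $M_k$ if the seminorm
\[
\|\psi\|_k'=\sup\Big\{\Big|\int\psi h\Big|\;:\;h\in X_k,\ \|h\|_k\le1\Big\}
\]
is finite. We ask for $K\ge1$, $\theta\in(0,1)$ and $\lambda_0>0$ such that, for all $j\ge 0$ and $h\in X_j$:
\begin{enumerate}
\item[\bf(A-1)] $\|1\|_j'\le K$, $\|\rho_j\|_j\le K$ and $\|\cL_jh\|_{j+1}\le K\|h\|_j$.
\item[\bf(A-2)] If $\int h=0$, then $|\int\psi\,\cL_{k,j}h|\le K\theta^{k-j}\|\psi\|_k'\|h\|_j$ for $k\ge j$ and all test functions $\psi$ on $M_k$.
\item[\bf(A-3)] For $r=1,2,3$ and $|t|\le\lambda_0$, the function $g_j^rh$ is integrable, and $\cL_j(g_j^re^{itg_j}h)$ is an element of $X_{j+1}$ of norm at most $K\|h\|_j$.
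\end{enumerate}
Taking $h=\rho_j$ in (A-3) shows that $\bE|S_n|^3<\infty$. The next lemma is proved in Section~\ref{sec:cones}.

\begin{lem}\label{lem:cones}
Conditions {\rm(C-1)--(C-4)} and {\rm(O-1)}, with $j_0\ge3$, imply {\rm(A-1)--(A-3)} for suitable spaces $X_k$.
\end{lem}

We can now state the main result. Set
\begin{equation}\label{eq:delta}
\delta=\min\Big\{\lambda_0,\frac{1-\theta}{72K^7}\Big\},\qquad\beta_n=\frac{n}{(\delta\sigma_n)^3}.
\end{equation}

\begin{thm}\label{thm:main}
Assume {\rm(C-1)--(C-4)} and {\rm(O-1)} with $j_0\ge3$, or more generally {\rm(A-1)--(A-3)}. Then, for every $n$, we have $\sigma_n^2\le2n\delta^{-2}$, and there is a $C^3$ function $A_n$ such that, for $|\lambda|\le\delta\sigma_n$,
\[
\bE\big(e^{i\lambda\hS_n/\sigma_n}\big)=e^{-\lambda^2/2+A_n(\lambda)},\qquad|A_n(\lambda)|\le\beta_n|\lambda|^3,\qquad|A_n'(\lambda)|\le3\beta_n\lambda^2 .
\]
\end{thm}

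The proof occupies Section~\ref{sec:proof}. The usual consequences follow.

\begin{cor}\label{cor:BE}
Under the same hypotheses,
\begin{align}
\big|\bE\big(e^{i\lambda\hS_n/\sigma_n}\big)-e^{-\lambda^2/2}\big|&\le2\beta_n|\lambda|^3\qquad\text{for }|\lambda|\le\delta\sigma_n,\label{eq:additive}\\
\|F_n-\Phi\|_\infty&\le15\beta_n.\label{eq:BE}
\end{align}
\end{cor}

\begin{proof}
Let $R(\lambda)$ be the left side of \eqref{eq:additive}. If $|A_n|\le1$, then $R\le|e^{A_n}-1|\le2|A_n|$. Otherwise $R\le2\le2|A_n|$. This proves \eqref{eq:additive}.

Put $T=1/(4\beta_n)$. The bound on $\sigma_n^2$ gives $T\le\delta\sigma_n/2$. For $|\lambda|\le T$ we have $|A_n(\lambda)|\le\lambda^2/4$, so $R(\lambda)\le|A_n|e^{|A_n|-\lambda^2/2}\le\beta_n|\lambda|^3e^{-\lambda^2/4}$. Esseen's inequality \cite[Chapter~XVI, (3.13)]{Fe71} now gives
\[
\|F_n-\Phi\|_\infty\le\frac1\pi\int_{-T}^T\frac{R(\lambda)}{|\lambda|}\,d\lambda+\frac{24}{\pi\sqrt{2\pi}\,T}\le\Big(\frac4{\sqrt\pi}+\frac{96}{\pi\sqrt{2\pi}}\Big)\beta_n\le15\beta_n.\qedhere
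\]
\end{proof}

\begin{rem}
These statements contain the main results of \cite{DL25}. Theorem~2.7 there is \eqref{eq:additive} with an extra factor $(\ln\sigma_n)^2$ and further nonnegative error terms, under the additional hypothesis (O-2) of that paper. Theorem~2.8 there gives the bounds on $A_n$ and $A_n'$ with losses of the same kind, for $|\lambda|\le\lambda_1\sigma_n/\ln\sigma_n$, under the additional hypothesis (O-3). Corollaries~2.9 and~2.10 there follow from \eqref{eq:BE}, the former because $\min\{1,x\}\le x^{1/4}$. All these implications are immediate when $\ln\sigma_n\ge1$. Since \cite{DL25} assumes $\sigma_n\to\infty$, the finitely many $n$ with $0<\ln\sigma_n<1$ affect only the constants.
\end{rem}

\begin{rem}
The order $n\sigma_n^{-3}$ is the best that (A-1)--(A-3) allow with given constants. For $b>1$, split $[0,1]$ into intervals of lengths $b^{-3}/2$, $b^{-3}/2$ and $1-b^{-3}$. Let $f_k$ map each of them affinely onto $[0,1]$, and let $g_k$ equal $b$, $-b$ and $0$ on them. Take Lebesgue measure, $\rho=1$ and $X_k=\bC$. The hypotheses hold with $K=\lambda_0=1$ and $\theta=1/2$, whatever $b$ is. Yet $\sigma_n^2=n/b$, and $F_n$ is constant between $0$ and $b/\sigma_n=n\sigma_n^{-3}$. For expanding maps with uniformly regular observables, \cite{DH24} obtains by further arguments the rate $\sigma_n^{-1}$, which is better when the variance grows sublinearly.
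\end{rem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Lemma~\ref{lem:cones} we may assume (A-1)--(A-3). Fix $n$ and let $J=[-\delta,\delta]$.

\begin{prop}\label{prop:log}
There is $\Lambda\in C^3(J,\bC)$ with $\Lambda(0)=0$ such that, on $J$,
\[
\bE\big(e^{itS_n}\big)=e^{\Lambda(t)},\qquad|\Lambda''|\le2n\delta^{-2},\qquad|\Lambda'''|\le6n\delta^{-3}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}, given Proposition \ref{prop:log}]
Differentiation at zero gives $\Lambda'(0)=i\bE(S_n)$ and $\Lambda''(0)=-\sigma_n^2$. In particular $\sigma_n^2\le2n\delta^{-2}$. The function
\[
A_n(\lambda)=\Lambda(\lambda/\sigma_n)-i\lambda\,\bE(S_n)/\sigma_n+\lambda^2/2
\]
vanishes at zero together with its first two derivatives, and $|A_n'''|\le6\beta_n$. Integrating yields the bounds on $A_n'$ and $A_n$.
\end{proof}

To prove the proposition we use a rescaled $C^3$ norm. We express it through divided differences, so that only bounded functions appear even if the $g_k$ are unbounded. For a function $u$ from $J$ to a vector space and distinct $t_0,\dots,t_r\in J$, these are
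\[
u[t_0]=u(t_0),\qquad u[t_0,\dots,t_r]=\frac{u[t_1,\dots,t_r]-u[t_0,\dots,t_{r-1}]}{t_r-t_0}.
\]
We recall two classical facts; see \cite{dB05}. The first is the Leibniz rule
\begin{equation}\label{eq:leibniz}
(uv)[t_0,\dots,t_r]=\sum_{s=0}^ru[t_0,\dots,t_s]\,v[t_s,\dots,t_r].
\end{equation}
The second is that, for $u\in C^r(J,\bC)$, the number $r!\,u[t_0,\dots,t_r]$ is an average of $u^{(r)}$ over the smallest interval containing the nodes. Therefore
\begin{equation}\label{eq:mean}
\sup_{t_0,\dots,t_r}|u[t_0,\dots,t_r]|=\frac1{r!}\max_J|u^{(r)}|.
\end{equation}

For $a:J\to\bC$, and for a family $\psi=(\psi(t))_{t\in J}$ of test functions on $M_k$, define
\[
\tri a\tri=\sum_{r=0}^3\delta^r\sup_{t_0,\dots,t_r}|a[t_0,\dots,t_r]|,\qquad
\tri\psi\tri_k=\sum_{r=0}^3\delta^r\sup_{t_0,\dots,t_r}\|\psi[t_0,\dots,t_r]\|_k'.
\]
By \eqref{eq:leibniz}, $\tri ab\tri\le\tri a\tri\,\tri b\tri$ and $\tri a\psi\tri_k\le\tri a\tri\,\tri\psi\tri_k$. Expanding in powers of $a-1$ thus shows that
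\begin{equation}\label{eq:series}
\tri a-1\tri\le\tfrac12\quad\Longrightarrow\quad\tri a^{-1}\tri\le2\quad\text{and}\quad\tri\log a\tri\le1 .
\end{equation}
In terms of these norms, the three hypotheses read as follows.

\begin{lem}\label{lem:dual}
Let $\eta$ and $\psi$ be families of test functions on $M_k$ and $M_{k+1}$, respectively.
\begin{enumerate}[a)]
\item $\tri\int\eta\rho_k\tri\le K\tri\eta\tri_k$ and $\tri\psi\circ f_k\tri_k\le K\tri\psi\tri_{k+1}$.
\item If $\int\eta(t)\rho_k=0$ for all $t$, then $\tri\eta\circ f_{k,j}\tri_j\le2K^3\theta^{k-j}\tri\eta\tri_k$ for $j\le k$.
\item $\tri(e^{itg_k}-1)\,\psi\circ f_k\tri_k\le3K\delta\,\tri\psi\tri_{k+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
The operations in (a) and (b) are linear and independent of $t$, so it suffices to bound them on a single test function. Then (a) is immediate from (A-1). For (b), let $\int\vf\rho_k=0$ and $h\in X_j$. The function $\bar h=h-\rho_j\int h$ has zero integral and norm at most $2K^2\|h\|_j$. Since $\int\vf\circ f_{k,j}\cdot h=\int\vf\,\cL_{k,j}\bar h$, the bound follows from (A-2).

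For (c), put $u(t)=e^{itg_k}-1$. Take a test function $\vf$ on $M_{k+1}$ and $h\in X_k$ with $\|h\|_k\le1$. By (A-3) and dominated convergence, the scalar function $w(t)=\int u(t)\,\vf\circ f_k\cdot h$ is $C^3$, with $w(0)=0$ and
\[
|w^{(s)}(t)|=\Big|\int\vf\,\cL_k(g_k^se^{itg_k}h)\Big|\le K\|\vf\|_{k+1}',\qquad s=1,2,3.
\]
Applying \eqref{eq:mean} to $w$ and taking the supremum over $h$, we obtain
\[
\|u[t_0,\dots,t_s]\,\vf\circ f_k\|_k'\le c_s\|\vf\|_{k+1}',\qquad c_0=K\delta,\quad c_s=K/s!\ \text{ for }s=1,2,3.
\]
Use this in \eqref{eq:leibniz} with $\vf=\psi[t_s,\dots,t_r]$, and note that $\sum_{s=0}^3c_s\delta^s\le3K\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:log}]
Set $\psi_n=1$ and, for $k=n-1,\dots,0$,
\begin{equation}\label{eq:recursion}
a_k(t)=\int e^{itg_k}\,\psi_{k+1}(t)\circ f_k\cdot\rho_k,\qquad\psi_k(t)=\frac{e^{itg_k}\,\psi_{k+1}(t)\circ f_k}{a_k(t)}.
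\end{equation}
As long as the recursion is defined, $\int\psi_k(t)\rho_k=1$. Hence the increments $\eta_k=\psi_k-\psi_{k+1}\circ f_k$ satisfy $\int\eta_k(t)\rho_k=0$. We show by downward induction that the recursion is defined for all $k<n$, and that
\begin{equation}\label{eq:induction}
\tri a_k-1\tri\le\tfrac12,\qquad\tri\eta_k\tri_k\le36K^5\delta,\qquad\tri\psi_k\tri_k\le2K.
\end{equation}

By (A-1), $\tri\psi_n\tri_n\le K$. Suppose that \eqref{eq:induction} holds at all times $j$ with $k<j<n$, and put $d_k=(e^{itg_k}-1)\,\psi_{k+1}\circ f_k$. Then $a_k-1=\int d_k\rho_k$, so parts (c) and (a) of Lemma~\ref{lem:dual} give
\[
\tri d_k\tri_k\le6K^2\delta,\qquad\tri a_k-1\tri\le6K^3\delta\le\tfrac12 .
\]
In particular $a_k$ does not vanish, and $\psi_k$ is defined. Next, $\eta_k=a_k^{-1}\big(d_k-(a_k-1)\,\psi_{k+1}\circ f_k\big)$, so by \eqref{eq:series} and Lemma~\ref{lem:dual}(a),
\[
\tri\eta_k\tri_k\le2\big(6K^2\delta+6K^3\delta\cdot2K^2\big)\le36K^5\delta .
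\]
Finally, telescoping gives $\psi_k=1+\sum_{j=k}^{n-1}\eta_j\circ f_{j,k}$. By Lemma~\ref{lem:dual}(b) and \eqref{eq:delta},
\[
\tri\psi_k\tri_k\le K+\frac{2K^3\cdot36K^5\delta}{1-\theta}\le2K .
\]
This closes the induction.

By \eqref{eq:recursion}, $e^{itS_n}=a_0\cdots a_{n-1}\psi_0$. Integrating against $\rho$, we find
\[
\bE\big(e^{itS_n}\big)=\prod_{k=0}^{n-1}a_k(t)=e^{\Lambda(t)},\qquad\Lambda:=\sum_{k=0}^{n-1}\log a_k .
\]
We have $\Lambda(0)=0$ because $a_k(0)=1$, and $\tri\Lambda\tri\le n$ by \eqref{eq:series}. In particular $\Lambda$ is continuous. Since $\bE|S_n|^3<\infty$, the function $e^\Lambda$ is $C^3$, and hence so is $\Lambda$. The bounds on $\Lambda''$ and $\Lambda'''$ now follow from $\tri\Lambda\tri\le n$ and \eqref{eq:mean}.
\end{proof}

\section{Real Cones}\label{sec:cones}

That cone contraction implies loss of memory is well known; see \cite{Li95}. We include a direct proof, by Doeblin's argument.

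\begin{proof}[Proof of Lemma \ref{lem:cones}]
Let $X_0=\bC\rho$, and let $X_{k+1}$ be spanned by the functions $\cL_k(g_k^re^{itg_k}h)$ with $h\in X_k$, $0\le r\le3$ and $|t|\le\lambda_0$. Give $X_k$ the norm of $\bB_k$. For $K$ large, (A-3) is contained in (O-1). Integrating $s\bbe_k\pm h\in C_k$ shows that $|\int h|\le\|h\|_k$ on $V_k$. Together with (C-4), this gives (A-1).

For (A-2), put $\theta=1-e^{-\Delta-1}$. Let $u,v\in C_k$ have the same integral. By (C-2), $a\cL_kv\preceq\cL_ku\preceq b\cL_kv$ for some $a,b>0$ with $b/a<e^{\Delta+1}$. Integration gives $b\ge1$. Thus $a>1-\theta$, and
\begin{equation}\label{eq:doeblin}
\cL_ku-(1-\theta)\cL_kv\in C_{k+1}.
\end{equation}
Now let $h\in V_j$ have zero integral, and let $s>\|h\|_j$. We claim that
\[
v_k\pm\cL_{k,j}h\in C_k\quad\text{for all }k\ge j,\qquad\text{where }v_k=s\theta^{k-j}\cL_{k,j}\bbe_j .
\]
For $k=j$ this is the definition of the norm. The step from $k$ to $k+1$ is \eqref{eq:doeblin} with $v=v_k$ and $u=v_k\pm\cL_{k,j}h$. The claim and (C-4) give $\|\cL_{k,j}h\|_k\le\|v_k\|_k\le C_*\theta^{k-j}s$, and so
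\[
\|\cL_{k,j}h\|_k\le C_*\theta^{k-j}\|h\|_j .
\]
Since $h\mapsto h-\bbe_j\int h$ is continuous, this extends to the elements of zero integral in the completion of $V_j$. It then extends, with an extra factor $2$, to those in $\bB_j$. This implies (A-2).
\end{proof}

\section{Application: Expanding Maps}\label{sec:expanding}

\begin{proof}[Proof of Theorem \ref{thm:expanding}]
As in \cite{DL25}, we use the standard cones
\[
\cC_a=\{h\in C^1(M,\bR)\setminus\{0\}\;:\;|\nabla h|\le ah\}.
\]
Their elements are positive and satisfy $\max h\le e^{a\diam M}\min h$. With $\bbe_k=1$, the cone norm is $\|h\|=\sup(|h|+a^{-1}|\nabla h|)$. Thus (C-1) and (C-3) hold for $C_k=\cC_a$, and $\bB_k=C^1(M,\bC)$.

Let $\gamma=\sup_k\|(Df_k)^{-1}\|_\infty$. Differentiating $\cL_kh(x)=\sum_{f_k(y)=x}h(y)/|\det D_yf_k|$ gives
\[
|\nabla\cL_kh|\le\gamma\,\cL_k|\nabla h|+D\,\cL_k|h|,
\]
with $D>0$ independent of $k$. Fix $\nu\in(\gamma,1)$ and $a=D/(\nu-\gamma)$. Then $\cL_k\cC_a\subset\cC_{\nu a}$. Every $h\in\cC_{\nu a}$ satisfies $(1-\nu)\min h\preceq h\preceq(1+\nu)\max h$ in the order of $\cC_a$, which proves (C-2). The operator $\cL_{k,j}$ preserves this order, and $\cL_{k,j}1\in\cC_a$ has integral one. Hence $\|\cL_{k,j}h\|\le\|\cL_{k,j}1\|\,\|h\|\le2e^{a\diam M}\|h\|$, which is (C-4). Finally, (O-1) holds because $C^1$ is a Banach algebra. Now apply Corollary~\ref{cor:BE}.
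\end{proof}

\section{Application: Sequential Billiards}\label{sec:billiard}

For $T\in\cF$ the transfer operator is $\cL_Th=h\circ T^{-1}$. It is an isometry of $L^2(\mu)$ that fixes the constants. We verify (A-1)--(A-3) directly.

\subsection{Two Known Results}
The first result provides the function space.

\begin{thm}[\cite{DZ11,DZ13}]\label{thm:DZ}
Given $\alpha\in(0,1)$, there is a linear space $X\subset L^\infty(\mu)$ that contains the constants and is invariant under every $\cL_T$, $T\in\cF$, and under multiplication by $C^\alpha(M,\bC)$. It carries norms $\|\cdot\|_w\le\|\cdot\|$ such that, for some $C\ge1$ and $\vartheta\in(0,1)$:
\begin{enumerate}[a)]
\item $|\int h|\le C\|h\|$ and $\|gh\|\le C|g|_{C^\alpha}\|h\|$;
\item every $\|\cdot\|$-bounded sequence has a $\|\cdot\|_w$-Cauchy subsequence;
\item $\|\cL_{T_m}\cdots\cL_{T_1}h\|\le C(\vartheta^m\|h\|+\|h\|_w)$ for all $m\ge0$ and $T_1,\dots,T_m\in\cF$.
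\end{enumerate}
\end{thm}

Here $X=\{h\in L^\infty(\mu):h\mu\in\cB\}$, where $\cB\subset\cB_w$ are the spaces of distributions of Demers and Zhang, with the exponents in their norms chosen small in terms of $\alpha$. For multipliers, see \cite[Section~6]{DZ11}. For the compact embedding and the Lasota--Yorke inequality, see \cite[Section~2.2]{DZ13}, and \cite[Section~5.3]{DZ13} for compositions.\footnote{The compositions in \cite[Section~5.3]{DZ13} arise from a random perturbation, but the estimates rest on the hypotheses (H1)--(H5) of that paper. These hold with uniform constants for arbitrary compositions of maps in $\cF$, as recorded in \cite[Sections~1.3 and~1.5]{DPZ20}. The constant $\eta$ of \cite{DZ13} equals one, since our maps preserve $\mu$.} The second result is decay of correlations.

\begin{thm}[{\cite[Theorem~2.8(b)]{DL22}}]\label{thm:mixing}
There are $C_1>0$ and $\vartheta_1\in(0,1)$ such that, for all admissible sequences, all $m\ge0$ and all $v,\vf\in C^1(M)$,
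\[
\Big|\int\vf\,\cL_{m,0}v-\int\vf\int v\Big|\le C_1\vartheta_1^m|\vf|_{C^1}|v|_{C^1}.
\]
\end{thm}

We need only a qualitative consequence. Since $C^1$ is dense in $L^2$ and the operators are isometries, for fixed $v,\vf\in L^2(\mu)$ with $\int v=0$,
\begin{equation}\label{eq:weak}
\lim_{m\to\infty}\int\vf\,\cL_{m,0}v=0,\quad\text{uniformly over admissible sequences.}
\end{equation}

\subsection{Verification of (A-1)--(A-3)}
Take $X_k=X$ for all $k$, and write $\|\cdot\|'$ for the seminorm on test functions. The next lemma is a sequential form of the classical fact that quasi-compactness and mixing imply a spectral gap.

\begin{lem}\label{lem:memory}
Condition {\rm(A-2)} holds, with the same constants for all admissible sequences.
\end{lem}

\begin{proof}
In this proof, (a)--(c) refer to Theorem~\ref{thm:DZ}. By (c), every product of operators $\cL_T$ has norm at most $2C$ on $X$. Let $\omega(m)\le2C$ be the supremum of $|\int\psi\,Ph|$, taken over $\|\psi\|'\le1$, over $\|h\|\le1$ with $\int h=0$, and over the products $P=\cL_{j+m,j}$ along admissible sequences. We must show that $\omega$ decays exponentially.

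We first prove that $\bar\omega:=\limsup_m\omega(m)$ is zero. Choose $\psi_i,h_i,P_i$ as above, with the length of $P_i$ tending to infinity and $|\int\psi_iP_ih_i|\to\bar\omega$. Any tail of an admissible sequence becomes admissible after fewer than $N_\cF$ initial terms are deleted. Absorbing these factors into $h_i$, we may assume that $P_i$ is an initial product along an admissible sequence, where now $\|h_i\|\le2C$.

Fix $\ve>0$ and $l$ with $\vartheta^l\le\ve$. By (b), after passing to a subsequence, $\|h_i-v\|_w\le\ve$ for all $i$, where $v$ is the first term of the subsequence. By (c),
\[
\limsup_{i\to\infty}\|P_i(h_i-v)\|\le C\ve .
\]
For large $i$ write $P_iv=Q_iu_i$, where $Q_i$ consists of the $l$ factors of $P_i$ applied last, and $u_i$ is the image of $v$ under the others. Then $\|u_i\|\le4C^2$, and $u_i\to0$ weakly in $L^2$ by \eqref{eq:weak}. Using (b) again, we may assume that $\|u_i-u_p\|_w\le\ve$ for all $i,p$. For each fixed $i$, weak convergence and (c) give
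\[
\Big|\int\psi_i\,Q_iu_i\Big|=\lim_{p\to\infty}\Big|\int\psi_i\,Q_i(u_i-u_p)\Big|\le C(8C^2\ve+\ve).
\]
The last two displays yield $\bar\omega\le10C^3\ve$. Hence $\bar\omega=0$.

Next, let $\psi,h,P$ be as in the definition of $\omega(m+m')$. Write $P=QP'$, where $Q$ is the transfer operator of the composition $G$ of the last $m$ maps, and put $\chi=\psi\circ G-\int\psi$. For every $u\in X$ we have $\int\chi u=\int\psi\,Q(u-\int u)$. So $\|\chi\|'\le D\omega(m)$ by (a), where $D=1+C\|1\|$. Since $\int\psi\,Ph=\int\chi\,P'h$, it follows that
\[
\omega(m+m')\le D\,\omega(m)\,\omega(m').
\]
Thus $D\omega$ is a bounded submultiplicative sequence that tends to zero, and therefore it decays exponentially.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:billiard}]
Since $1\in X$, we have $\rho\in C^\alpha\subset X$. Parts (a) and (c) of Theorem~\ref{thm:DZ} give (A-1). They also give (A-3), because $|g_k^re^{itg_k}|_{C^\alpha}$ is bounded uniformly in $k$, $r\le3$ and $|t|\le1$. Lemma~\ref{lem:memory} gives (A-2), so Corollary~\ref{cor:BE} applies.
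\end{proof}

\end{document}
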